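\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\Prj}{{\mathbf{Proj}}}
\newcommand{\DM}{{\mathit{DM}}}
\newcommand{\PMot}{{\mathit{SmMot}}}
\newcommand{\Cor}{{\mathit{Cor}}}
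\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\Zar}{{\mathrm{Zar}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Smooth motives and equi-dimensional cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levine's theorem that smooth motives over a base $S$ embed fully faithfully in the category of motives over $S$, for $S$ smooth and essentially of finite type over an arbitrary field. The proof rests on an elementary moving lemma, which makes higher Chow cycles equi-dimensional over any smooth quasi-projective base.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Extending a construction of Bondarko \cite{Bondarko} over a field, Levine \cite{Levine} used finite correspondences between smooth projective $S$-schemes to define triangulated categories $\PMot^\eff(S)$ and $\PMot(S)$ of \emph{smooth motives} over $S$. They come with exact functors
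\[
\rho^\eff_S:\PMot^\eff(S)\to \DM^\eff(S),\qquad \rho_S:\PMot(S)\to \DM(S)
\]
to the categories of Cisinski-D\'eglise \cite{CD}. The purpose of this paper is to give a simpler proof of his comparison theorem.

\begin{IntroThm}\label{thm:Intro1}
For every field $k$ and every smooth $k$-scheme $S$ essentially of finite type, the functors $\rho_S^\eff$ and $\rho_S$ are fully faithful.
\end{IntroThm}

The assertion about $\rho_S$ is \cite[theorem 1]{Levine}. Fullness of $\rho_S^\eff$ is left open in the introduction of the arXiv version of that paper, although its last section asserts it. Here the effective statement comes first, and the other follows formally.

Levine's argument starts from the moving lemmas of Friedlander-Lawson \cite{FL} and Friedlander-Voevodsky \cite{FV}, and extends them to a semi-local base. From this he derives duality, a projective bundle formula and cancellation for cycle complexes. He then matches the dualities on the two sides of $\rho_S$ by means of Chow motives, and concludes using Voevodsky's comparison of motivic cohomology with higher Chow groups \cite{Voevodsky} and Bloch's localization theorem \cite{BlochMov}. Of all these ingredients we keep only Bloch's theorem. The others are replaced by one statement, which we prove from scratch.

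\begin{IntroThm}\label{thm:Intro2}
Let $Y\to X$ be a smooth morphism of relative dimension $d$ between smooth quasi-projective $k$-schemes, and let $0\le q\le d$. The cycles on $Y\times\Delta^n$ that are equi-dimensional over $X\times\Delta^n$ form a quasi-isomorphic subcomplex of Bloch's cycle complex $z^q(Y,*)$.
\end{IntroThm}

For $Y\to X$ projective and $q=d$, this subcomplex is the Suslin complex of finite correspondences. By Bloch's theorem it therefore satisfies Nisnevich descent in $X$. As it is also homotopy invariant, it computes morphisms in $\DM^\eff$, and this is theorem~\ref{thm:Intro1}.

The proof of theorem~\ref{thm:Intro2} uses only general hypersurfaces and Zariski's main theorem. We place the support $A$ of a cycle in a large scheme which is smooth over $A$ and maps to $Y\times\Delta^n\times\A^1$, and we cut this scheme down by hypersurfaces containing $A$. As soon as the map has become quasi-finite we compactify it to a finite map, and then go on cutting. The result is a homotopy that lowers the fiber dimension of the cycle over $X\times\Delta^n$. Compactifying half-way is the point of the construction: the later hypersurfaces put the added boundary in good position as well.

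Several cases of theorem~\ref{thm:Intro2} are known. Suslin \cite{Suslin} treats affine $Y$ over $X=\Spec k$. If $k$ admits resolution of singularities, the case of a product family follows from \cite{Suslin} and \cite[theorem 7.4]{FV}; Kelly \cite{Kelly} replaces resolution in those results by inverting the characteristic of a perfect field. Closest to our statement is the work of Ross \cite{Ross}, who proves an analog for cohomology theories with supports when $Y=X\times\A^q$ and $X$ is affine or projective. He uses the same filtration by fiber dimension, and notes that taking closures is the obstacle in the quasi-projective case. Improving a cycle step by step through residual intersections is the idea of Chow's moving lemma, and the dimension count in lemma~\ref{lem:General} is of the kind used in \cite{FL, Suslin}. Starting from the graph $A\subset A\times Y$ was suggested by an argument of Koll\'ar-Voisin \cite[theorem 1.8(i)]{KV}; a related induction on fiber dimension, for local complete intersections over a local ring, appears in \cite[theorem 3.1]{ChenDing}.

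In \S\ref{sec:Smooth} we recall Suslin complexes and the definition of smooth motives. In \S\ref{sec:Descent} we state the moving lemma precisely (theorem~\ref{thm:Moving}) and deduce Nisnevich descent. The moving lemma is proved in \S\ref{sec:Moving}, and theorem~\ref{thm:Intro1} in \S\ref{sec:Motives} (corollary~\ref{cor:Main}). From \cite{Levine} we take only the construction of the categories and functors to be compared.

\section{Suslin complexes and smooth motives}\label{sec:Smooth}

All schemes are separated, and $S$ is as in theorem~\ref{thm:Intro1}. Call an open subscheme of $S$ \emph{basic} if it is the spectrum of a localization of a smooth $k$-algebra of finite type; these opens form a basis of the topology. We write $\Sm/S$ for the smooth $S$-schemes of finite type and $\Prj/S$ for the projective ones among them. For $U,Y\in\Sm/S$, the group $\Cor_S(U,Y)$ consists of the cycles on $U\times_SY$ each of whose components is finite and surjective over a component of $U$. The presheaf $\Z^{tr}_S(Y):=\Cor_S(-,Y)$ is a Nisnevich sheaf with transfers.

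\subsection{Simplices and cubes}
Let $\Delta^n=\Spec k[x_0,\ldots,x_n]/(\sum x_i-1)$, with vertices $v_0,\ldots,v_n$, and let $t$ be the coordinate on $\A^1$. For $0\le j\le n$, let $\theta_j:\Delta^{n+1}\to\Delta^n\times\A^1$ be the affine isomorphism sending the vertices, in order, to
\[
(v_0,0),\ldots,(v_j,0),(v_j,1),\ldots,(v_n,1).
\]
The operator $P:=\sum_j(-1)^j\theta_j^*$ satisfies the usual prism formula
\begin{equation}\label{eqn:Prism}
\partial P(h)=h|_{t=1}-h|_{t=0}-\sum_i(-1)^iP(h|_{x_i=0}).
\end{equation}

A presheaf $\sF$ of abelian groups on $\Sm/S$ has a simplicial and a cubical Suslin complex, with terms
\[
C^\Delta_n\sF(U)=\sF(U\times\Delta^n),\qquad C^\square_n\sF(U)=\sF(U\times\A^n)/\text{degenerate elements}.
\]
In the second complex, the faces are given by setting a coordinate equal to $0$ or $1$, and the degenerate elements are the sums of pull-backs along the $n$ projections $\A^n\to\A^{n-1}$. The following facts are standard (compare \cite[lecture 2]{MVW}).

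\begin{lem}\label{lem:Suslin}
1. The homology presheaves of $C^\Delta\sF$ and of $C^\square\sF$ are homotopy invariant.

\noindent 2. The maps $C^\Delta\sF\to\Tot C^\Delta C^\square\sF\leftarrow C^\square\sF$ are quasi-isomorphisms of complexes of presheaves.
\end{lem}

\begin{proof}
The restrictions from $U\times\A^1$ to $U\times0$ and $U\times1$ are chain homotopic. For $C^\Delta$ this is \eqref{eqn:Prism}, and for $C^\square$ one regards $t$ as an extra cubical coordinate. Applying this to the multiplication $\A^1\times\A^1\to\A^1$ gives (1).

The functors $C^\Delta$ and $C^\square$ commute, and they are exact because the degenerate elements form a natural direct summand. For homotopy invariant $\sF$, the maps $\sF\to C^\Delta\sF$ and $\sF\to C^\square\sF$ are quasi-isomorphisms. So (2) follows from (1) and the two spectral sequences of the double complex.
\end{proof}

\subsection{Smooth motives}
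For $Y\in\Prj/S$, put $C^S(Y):=C^\square\Z_S^{tr}(Y)$, graded cohomologically. For a complex $K$ of sheaves with transfers, let $K\to G_S^*K$ be the Godement resolution along the Zariski site of $S$. All we need to know about it is that it is functorial in $K$ and computes hypercohomology over $S$:
\begin{equation}\label{eqn:Godement}
H^n(G_S^*K(U))=\HH^n\bigl(S_\Zar,\ S'\mapsto K(U\times_SS')\bigr).
\end{equation}

Composition of correspondences defines a DG category with the objects of $\Prj/S$, in which the complex of maps from $X$ to $Y$ is $G_S^*C^S(Y)(X)$. One obtains $\PMot^\eff(S)$ by adjoining shifts and cones, passing to the homotopy category, and splitting idempotents \cite[\S4]{Levine}. Thus $\PMot^\eff(S)$ is generated by $\Prj/S$ under shifts, cones and summands, and
\begin{equation}\label{eqn:Hom}
\Hom_{\PMot^\eff(S)}(X,Y[n])=H^n(G_S^*C^S(Y)(X))\quad\text{for }X,Y\in\Prj/S.
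\end{equation}

Let $\LL$ be the summand of $\PP^1_S$ complementary to the section at infinity. The category $\PMot(S)$ has objects $M\otimes\LL^a$, with $M\in\PMot^\eff(S)$ and $a\in\Z$, and morphisms
\begin{equation}\label{eqn:StableHom}
\Hom(M\otimes\LL^a,N\otimes\LL^b)=\varinjlim_j\Hom_{\PMot^\eff(S)}(M\otimes\LL^{a+j},N\otimes\LL^{b+j}).
\end{equation}

\section{Descent}\label{sec:Descent}

In this section we state the moving lemma and draw the consequence we need. For a morphism $V\to T$ of finite type $k$-schemes, $\dim_TV$ denotes the largest dimension of a fiber, the empty set having dimension $-\infty$. The support of a cycle $Z$ is written $|Z|$.

\subsection{Equi-dimensional cycles in Bloch's complex}
Let $Y\to X$ be a smooth morphism of relative dimension $d$ between smooth quasi-projective $k$-schemes. We may and do assume that $Y$ has pure dimension $m$. Recall from \cite{Bloch} that $z^q(Y,n)$ is the group of codimension $q$ cycles $Z$ on $Y\times\Delta^n$ such that
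\begin{equation}\label{eqn:Admissible}
\dim\bigl(|Z|\cap(Y\times F)\bigr)\le m-q+\dim F\quad\text{for every face }F\subset\Delta^n.
\end{equation}
These groups form a simplicial abelian group, with face maps $\partial_iZ=Z|_{x_i=0}$ and associated complex $z^q(Y,*)$.

\begin{definition}
For $e\ge0$, let $z^q_e(Y/X,n)\subset z^q(Y,n)$ be the subgroup of cycles $Z$ with $\dim_{X\times\Delta^n}|Z|\le e$.
\end{definition}

This is an increasing filtration by simplicial subgroups, with $z^q_d(Y/X,*)=z^q(Y,*)$. For $0\le q\le d$, the group $z^q_{d-q}(Y/X,n)$ consists of all cycles that are equi-dimensional of relative dimension $d-q$ over $X\times\Delta^n$, since such cycles satisfy \eqref{eqn:Admissible} automatically. Theorem~\ref{thm:Intro2} thus takes the following form; the proof is given in \S\ref{sec:Moving}.

\begin{thm}\label{thm:Moving}
For $0\le q\le d$, the inclusion $z^q_{d-q}(Y/X,*)\subset z^q(Y,*)$ is a quasi-isomorphism.
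\end{thm}

\subsection{Nisnevich descent}
We use two classical results.

\begin{thm}[Bloch \cite{BlochMov}]\label{thm:Bloch}
For an open subscheme $Y'$ of a quasi-projective $k$-scheme $Y$ of pure dimension, the restriction map $z^q(Y,*)\to z^q(Y',*)$ has acyclic cokernel.
\end{thm}

An \emph{elementary Nisnevich square} is given by an \'etale map $f:U'\to U$ of finite type and a reduced closed subscheme $D\subset U$ with $f^{-1}(D)\to D$ an isomorphism. Its corners are $U$, $U'$, $U\setminus D$ and $U'\setminus f^{-1}(D)$.

\begin{thm}[{\cite[\S3, proposition 1.16]{MV}, \cite[\S7.5]{CHK}}]\label{thm:BG}
Let $U$ be a noetherian scheme of finite dimension, and $K$ a presheaf of complexes on \'etale $U$-schemes of finite type. Suppose that $K(\emptyset)=0$ and that $K$ sends elementary Nisnevich squares to homotopy cartesian squares. Then $H^n(K(U))\to\HH^n(U_\Nis,K)$ is an isomorphism for all $n$.
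\end{thm}

Let $\sQ$ be the class of those $U\in\Sm/S$ that are quasi-projective over a basic open subscheme of $S$. If $U$ is in $\sQ$, then so are $U\times\A^1$ and all \'etale $U$-schemes of finite type. Every object of $\Sm/S$ has a finite open cover by members of $\sQ$.

\begin{cor}\label{cor:Descent}
For $Y\in\Prj/S$ and $U\in\sQ$, the map
\[
H^n(C^S(Y)(U))\to\HH^n(U_\Nis,C^S(Y))
\]
is an isomorphism for all $n$.
\end{cor}

\begin{proof}
By theorem~\ref{thm:BG} and lemma~\ref{lem:Suslin}(2), it suffices to show that $C^\Delta\Z^{tr}_S(Y)$ sends each elementary Nisnevich square $(f:U'\to U,D)$ with $U\in\sQ$ to a homotopy cartesian square. We may assume that $S$ is basic. Then $S$ is a filtered limit of smooth affine $k$-schemes of finite type, with open immersions as transition maps. Both $Y$ and the square are defined at a finite stage, and groups of finite correspondences commute with the limit, by \cite[\S8]{EGA}. So we may assume that $U$ is smooth and quasi-projective over $k$. Passing to components, we may also assume that $U$ is connected and that $Y_U\to U$ has constant relative dimension $d$.

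As $Y_U\to U$ is proper, a closed subset of $Y_U\times\Delta^n$ is finite over $U\times\Delta^n$ as soon as it has finite fibers. Hence
\[
C^\Delta\Z^{tr}_S(Y)(U)=z^d_0(Y_U/U,*)\subset z^d(Y_U,*),
\]
and likewise at the other three corners, compatibly with \'etale pull-back. By theorem~\ref{thm:Moving}, we may replace our square by
\[
\xymatrix{
z^d(Y_U,*)\ar[r]\ar[d]_{f^*}&z^d(Y_{U\setminus D},*)\ar[d]\\
z^d(Y_{U'},*)\ar[r]&z^d(Y_{U'\setminus f^{-1}(D)},*).}
\]
The horizontal maps have acyclic cokernels by theorem~\ref{thm:Bloch}. Their kernels consist of the cycles supported over $D$ and over $f^{-1}(D)$, and $f^*$ identifies these. So the square is homotopy cartesian.
\end{proof}

\section{The moving lemma}\label{sec:Moving}

We now prove theorem~\ref{thm:Moving}. Until the last paragraph of this section, $k$ is infinite.

\subsection{General hypersurfaces}
A general section of high degree lowers the dimension of all the largest fibers of a morphism at once.

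\begin{lem}\label{lem:General}
Let $V\subset\PP^M_k$ be a locally closed subscheme and $\sI$ a coherent sheaf on $V$. For finitely many $i$, suppose we are given a locally closed subscheme $V_i\subset V$, a locally free quotient $\sE_i$ of $\sI|_{V_i}$ of positive rank, a morphism $V_i\to T_i$ of finite type $k$-schemes, and an integer $s_i\ge1$ with $\dim_{T_i}V_i\le s_i$. Then there are an integer $l$ and a section $f$ of $\sI(l)$ such that, for each $i$, the zero locus of the image of $f$ in $\sE_i(l)$ has fibers of dimension $<s_i$ over $T_i$.
\end{lem}

\begin{proof}
Choose a finite-dimensional space $\Lambda_0$ of sections generating some twist $\sI(l_0)$, and an integer $c\ge0$ with $c\ge\dim T_i$ for all $i$. Let $l=l_0+c$, and let $\Lambda$ be the span of the products of elements of $\Lambda_0$ with forms of degree $c$. We view $\Lambda$ as an affine space, and count dimensions over $\bar k$.

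Let $\Sigma_i\subset\Lambda\times T_i$ be the constructible set of pairs $(f,b)$ such that the zero locus of $f$ in the fiber $(V_i)_b$ has dimension $s_i$. For fixed $b\in T_i(\bar k)$, this means that $f$ lies in the kernel of
\[
\Lambda_{\bar k}\to H^0(R,\sE_i(l)|_R)
\]
for one of the finitely many reduced irreducible components $R$ of $(V_i)_b$ of dimension $s_i$. This map has rank at least $c+1$. Indeed, some element of $\Lambda_0$ is non-zero in $\sE_i(l_0)|_R$; and $R$, having positive dimension, contains $c+1$ distinct points, which impose independent conditions on forms of degree $c$.

Thus $\dim\Sigma_i\le\dim T_i+\dim\Lambda-(c+1)<\dim\Lambda$. As $k$ is infinite, some $k$-point $f$ of $\Lambda$ avoids the projections of all the $\Sigma_i$.
\end{proof}

\subsection{Tubes}
Let $Y\to X$, $m$, $d$ and $q$ be as in theorem~\ref{thm:Moving}. Fix $e>d-q$ and a cycle $Z\in z^q_e(Y/X,n)$; note that $e\ge1$. Let $A:=|Z|$ with its reduced structure, and put
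\[
W:=Y\times\Delta^n\times\A^1,\qquad B:=X\times\Delta^n\times\A^1.
\]
We regard $A$ as the closed subscheme $A\times0$ of $W$, so that $\dim_BA\le e$.

\begin{definition}\label{def:Tube}
A \emph{tube of rank $j$} consists of a quasi-projective $k$-scheme $V$, a morphism $p:V\to W$, a closed immersion $A\subset V$ over $W$, an open subscheme $V^\circ\subset V$, and a smooth morphism $\psi:V^\circ\to A\times\A^1$ of relative dimension $j$. With $A^\circ:=A\cap V^\circ$, we require that
\begin{enumerate}
\item the restriction of $\psi$ to $A^\circ$ is the inclusion $a\mapsto(a,0)$;
\item on $V^\circ$ we have $p^*t=\psi^*t$, and each $p^*x_i$ is a unit times $\psi^*x_i$;
\item $\dim_B(A\setminus A^\circ)<e$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:Cut}
Let $V$ be a tube of rank $j\ge1$, and let $T$ be either $W$ or $B$. Suppose that $\dim_T(V\setminus A)\le s$, with $s\ge1$. Then some closed subscheme $V'\subset V$ containing $A$ is a tube of rank $j-1$, with $\dim_T(V'\setminus A)\le s-1$.
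\end{lem}

\begin{proof}
Let $\sI$ be the ideal sheaf of $A$ in $V$, and $\Omega_\psi$ the sheaf of relative differentials of $\psi$, which is locally free of rank $j$. Since $\psi|_{A^\circ}$ is an immersion, the conormal sequence shows that the differential
\[
\sI|_{A^\circ}=(\sI/\sI^2)|_{A^\circ}\to\Omega_\psi|_{A^\circ}
\]
is surjective. Apply lemma~\ref{lem:General} to the two sets of data
\[
(V\setminus A\to T,\ \sO_{V\setminus A},\ s)\qquad\text{and}\qquad(A^\circ\to B,\ \Omega_\psi|_{A^\circ},\ e),
\]
and let $V'\subset V$ be the zero scheme of the resulting section $f$ of $\sI(l)\subset\sO_V(l)$. Then $A\subset V'$ and $\dim_T(V'\setminus A)\le s-1$.

Let $V'^\circ\subset V'\cap V^\circ$ be the open set where the section $df$ of $\Omega_\psi(l)$ does not vanish. By the Jacobian criterion, $\psi|_{V'^\circ}$ is smooth of relative dimension $j-1$. Conditions (1) and (2) are inherited from $V$. Finally, $A\setminus V'^\circ$ is the union of $A\setminus A^\circ$ and the zero locus of $df$ on $A^\circ$, so (3) holds by the choice of $f$.
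\end{proof}

\begin{prop}\label{prop:Tube}
There is a tube $H$ of rank $0$ such that $p:H\to W$ is finite and $\dim_B(H\setminus A)\le d-q$.
\end{prop}

\begin{proof}
Write a point $a$ of $A$ as $(y(a),x(a))\in Y\times\Delta^n$. For $u\in\G_m^{n+1}$ and $x\in\Delta^n$ with $\sum_iu_ix_i\ne0$, put
\[
u\cdot x:=\frac{(u_0x_0,\ldots,u_nx_n)}{\sum_iu_ix_i}\in\Delta^n.
\]
Let $V\subset A\times Y\times\G_m^{n+1}\times\A^1$ be the open set of points $(a,y,u,t)$ for which $u\cdot x(a)$ is defined. Set $V^\circ:=V$ and
\[
p(a,y,u,t):=(y,u\cdot x(a),t),\qquad\psi(a,y,u,t):=(a,t),
\]
and embed $A$ by $a\mapsto(a,y(a),1,0)$. This is a tube of rank $N:=m+n+1$.

We claim that $\dim_WV\le N-q$. Let $(y,x,t)$ be a geometric point of $W$, and $F$ the smallest face containing $x$. The fiber of $p$ consists of the pairs $(a,u)$ with $u\cdot x(a)=x$. This equation forces $x(a)$ and $x$ to have their non-zero coordinates in the same $\dim F+1$ places, so $a\in A\cap(Y\times F)$. For given $a$, it determines the corresponding $\dim F+1$ coordinates of $u$ up to a common scalar. By \eqref{eqn:Admissible}, the fiber therefore has dimension at most
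\[
(m-q+\dim F)+(n+1-\dim F)=N-q.
\]

Now apply lemma~\ref{lem:Cut} $N-q$ times with $T=W$. We get a tube $V_1$ of rank $q$ with $V_1\setminus A$ quasi-finite over $W$. Since $A\to W$ is a closed immersion, $V_1$ itself is quasi-finite over $W$. By Zariski's main theorem \cite[8.12.6]{EGA}, $V_1$ is an open subscheme of a finite $W$-scheme $V_2$. Being proper over $W$, the subscheme $A$ remains closed in $V_2$. Thus $V_2$, with the same open set $V_1^\circ$ and the same map $\psi$, is again a tube of rank $q$.

As $V_2$ is finite over $W$, we have $\dim_BV_2\le d$. Applying lemma~\ref{lem:Cut} $q$ more times, now with $T=B$, yields the required closed subscheme $H\subset V_2$.
\end{proof}

\subsection{Moving a cycle}
If a principal divisor $g=0$ contains no component of a cycle $h$, we write $h|_{g=0}$ for the intersection cycle. This operation commutes with finite push-forward and with \'etale pull-back of cycles \cite[\S\S1.4, 1.7, 2.3]{Fulton}.

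\begin{proof}[Proof of theorem~\ref{thm:Moving}]
It suffices to show that $z^q_e(Y/X,*)/z^q_{e-1}(Y/X,*)$ is acyclic for each $e>d-q$. By the normalization theorem for simplicial abelian groups, a homology class of this quotient is represented by a cycle $Z\in z^q_e(Y/X,n)$ such that
\begin{equation}\label{eqn:Normalized}
\partial_iZ\in z^q_{e-1}(Y/X,n-1)\quad\text{for all }i.
\end{equation}
Let $H$ be the tube around $A=|Z|$ given by proposition~\ref{prop:Tube}, so $\psi:H^\circ\to A\times\A^1$ is \'etale and $p:H\to W$ is finite. Let $\tilde h$ be the closure in $H$ of the cycle $\psi^*(Z\times\A^1)$, and put
\[
h:=p_*\tilde h.
\]
This is a cycle of codimension $q$ on $W$, and $\dim_B|h|\le\dim_BH\le e$.

We first check that $h$ is in good position. Let $E\subset\Delta^n\times\A^1$ be an affine subspace whose projection to $\Delta^n$ is a face $F$. Then
\begin{equation}\label{eqn:Good}
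\dim p^{-1}(Y\times E)\le m-q+\dim E.
\end{equation}
Indeed, the part in $H\setminus A$ has dimension at most $\dim(X\times E)+d-q=m-q+\dim E$. The part in $A$ lies in $A\cap(Y\times F)$, so it has dimension at most $m-q+\dim F$ by \eqref{eqn:Admissible}, and $\dim F\le\dim E$. The bound \eqref{eqn:Good} applies to the image under $\theta_j$ of any face of $\Delta^{n+1}$, and in particular to the hyperplanes $t=0$, $t=1$ and $x_i=0$. Hence $P(h)$ belongs to $z^q_e(Y/X,n+1)$, and \eqref{eqn:Prism} holds in $z^q_e(Y/X,n)$.

Call a cycle on $H$ \emph{small} if its support has fibers of dimension $<e$ over $B$. Both $H\setminus A$ and $A\setminus A^\circ$ have fibers of dimension $<e$, so smallness depends only on the intersection of the support with $A^\circ$. The following cycles are therefore small.
\begin{enumerate}
\item[(a)] The cycle $\tilde h|_{t=1}$. Its support does not meet $A$.
\item[(b)] The cycle $\tilde h|_{t=0}-Z$, with $Z$ viewed on $A\subset H$. On $H^\circ$ we have $\tilde h|_{t=0}=\psi^*(Z\times0)$. The inclusion $A^\circ\subset\psi^{-1}(A\times0)$ is an immersion of \'etale $A$-schemes, hence is open. So $\tilde h|_{t=0}$ and $Z$ agree in a neighborhood of $A^\circ$.
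\item[(c)] The cycles $\tilde h|_{x_i=0}$. By definition~\ref{def:Tube}(2), on $H^\circ$ we have $\tilde h|_{x_i=0}=\psi^*(\partial_iZ\times\A^1)$. The support of this cycle meets $A^\circ$ inside $|\partial_iZ|$, which has fibers of dimension $<e$ by \eqref{eqn:Normalized}.
\end{enumerate}
Pushing forward by $p$, we find that $h|_{t=1}$, $h|_{t=0}-Z$ and all the $P(h|_{x_i=0})$ lie in $z^q_{e-1}(Y/X,n)$. Now \eqref{eqn:Prism} gives
\[
\partial P(h)\equiv-Z\mod z^q_{e-1}(Y/X,n),
\]
so the class of $Z$ is zero. This proves the theorem for infinite $k$.

Finally, let $k$ be finite, and let $\alpha$ be a homology class of $z^q(Y,*)/z^q_{d-q}(Y/X,*)$. For a prime $\ell$, the union of the extensions of $k$ of $\ell$-power degree is an infinite field. Thus $\alpha$ vanishes over this union, and hence over one of these finite extensions. Pushing forward to $k$ shows that a power of $\ell$ kills $\alpha$. Using two different primes, we get $\alpha=0$.
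\end{proof}

\section{The embedding in motives over a base}\label{sec:Motives}

\subsection{The categories of Cisinski-D\'eglise}
The category $\DM^\eff(S)$ is the $\A^1$-localization of the derived category of Nisnevich sheaves with transfers on $\Sm/S$. Write $m_S(U)$ for the image of $\Z^{tr}_S(U)$, and $T^{tr}$ for $\Z^{tr}_S(\PP^1_S)/\Z^{tr}_S(\infty)$. The category $\DM(S)$ is the homotopy category of $T^{tr}$-spectra; in it, $T^{tr}$ is invertible. For a complex $K$ of sheaves with transfers and $U\in\Sm/S$, the Yoneda lemma gives maps
\[
\gamma_K(U):H^n(K(U))\to\Hom_{\DM^\eff(S)}(m_S(U),K[n]),
\]
natural in $K$. We need three formal properties of these constructions, for which see \cite[\S\S5.1--5.3, \S10, \S11.1]{CD}.

\begin{prop}[Cisinski-D\'eglise]\label{prop:CD}
1. Every complex $K$ of sheaves with transfers admits a quasi-isomorphism $K\to I$ to a complex of sheaves with transfers satisfying $H^n(I(U))=\HH^n(U_\Nis,I)$ for all $U$ and $n$. If these groups are homotopy invariant in $U$, then all the maps $\gamma_I(U)$ are isomorphisms.

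\noindent 2. For each sheaf with transfers $\sF$, the map $\sF\to C^\Delta\sF$ is an isomorphism in $\DM^\eff(S)$.

\noindent 3. For $M$ and $N$ in the thick subcategory of $\DM^\eff(S)$ generated by the $m_S(U)$, the canonical map
\[
\varinjlim_j\Hom_{\DM^\eff(S)}(M\otimes(T^{tr})^{\otimes j},N\otimes(T^{tr})^{\otimes j})\to\Hom_{\DM(S)}(M,N)
\]
is an isomorphism.
\end{prop}

\subsection{The comparison functors}
We recall how the functors are defined in \cite[\S7.3]{Levine}. For $X\in\Prj/S$, one sets $\rho_S^\eff(X):=G_S^*C^S(X)$. An element $f$ of $G_S^*C^S(Y)(X)$ is sent to the map $G_S^*C^S(X)\to G_S^*C^S(Y)$ given by composition with $f$, and this DG functor extends to cones and summands. Let
\[
\iota_X:m_S(X)\to G_S^*C^S(X)
\]
be the map defined by the identity correspondence. Since $f\circ\mathrm{id}_X=f$, each class $f$ in \eqref{eqn:Hom} satisfies
\begin{equation}\label{eqn:Yoneda}
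\rho_S^\eff(f)\circ\iota_X=\gamma_{G_S^*C^S(Y)}(X)(f).
\end{equation}
The functor $\rho^\eff_S$ carries $-\otimes\LL$ to $-\otimes T^{tr}$, and $\rho_S$ is the induced functor on $\PMot(S)$.

\begin{thm}\label{thm:Represent}
Take $X,Y\in\Prj/S$. Then $\iota_Y$ is an isomorphism in $\DM^\eff(S)$, and $\gamma_{G_S^*C^S(Y)}(X)$ is an isomorphism in every degree.
\end{thm}

\begin{proof}
Put $K:=C^S(Y)$, choose $K\to I$ as in proposition~\ref{prop:CD}(1), and consider the square
\[
\xymatrix{
K\ar[r]\ar[d]&I\ar[d]\\
G_S^*K\ar[r]&G_S^*I.}
\]
The top map is a quasi-isomorphism on sections over each $U\in\sQ$, by corollary~\ref{cor:Descent}. The right-hand map is a quasi-isomorphism on sections over every $U$, by \eqref{eqn:Godement}, since $I$ satisfies Nisnevich and hence Zariski descent. If $U$ is in $\sQ$ or in $\Prj/S$, then $U\times_SS'$ is in $\sQ$ for each basic open $S'\subset S$. By \eqref{eqn:Godement} again, the bottom map is a quasi-isomorphism on sections over such a $U$.

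In particular, all four maps are quasi-isomorphisms on sections over members of $\sQ$, and hence are quasi-isomorphisms of complexes of sheaves. The map $\Z^{tr}_S(Y)\to K$ is an isomorphism in $\DM^\eff(S)$, by proposition~\ref{prop:CD}(2) and lemma~\ref{lem:Suslin}(2). So $\iota_Y$ is an isomorphism.

By lemma~\ref{lem:Suslin}(1), the map $I(U)\to I(U\times\A^1)$ is a quasi-isomorphism for $U\in\sQ$, and by Mayer-Vietoris it is one for all $U\in\Sm/S$. Thus $\gamma_I(X)$ is an isomorphism, by proposition~\ref{prop:CD}(1). The maps $I\to G_S^*I\leftarrow G_S^*K$ are isomorphisms in $\DM^\eff(S)$ and quasi-isomorphisms on sections over $X$. By naturality, $\gamma_{G_S^*K}(X)$ is an isomorphism as well.
\end{proof}

\begin{cor}\label{cor:Main}
Both $\rho_S^\eff:\PMot^\eff(S)\to\DM^\eff(S)$ and $\rho_S:\PMot(S)\to\DM(S)$ are fully faithful. Their essential images are the thick subcategories generated by the motives of smooth projective $S$-schemes, and by the Tate twists of these motives, respectively.
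\end{cor}

\begin{proof}
By \eqref{eqn:Hom}, \eqref{eqn:Yoneda} and theorem~\ref{thm:Represent}, the functor $\rho_S^\eff$ is bijective on $\Hom(X,Y[n])$ for all $X,Y\in\Prj/S$ and $n\in\Z$. These objects generate $\PMot^\eff(S)$ under shifts, cones and summands, so $\rho^\eff_S$ is fully faithful by the five lemma.

On the group \eqref{eqn:StableHom}, the functor $\rho_S$ is the colimit of the bijections induced by $\rho_S^\eff$, followed by the isomorphism of proposition~\ref{prop:CD}(3) and a twist by a power of $T^{tr}$. Hence $\rho_S$ is fully faithful. The essential images are as stated because the source categories are idempotent complete.
\end{proof}

\begin{rem}
Suppose that $S$ is quasi-projective over $k$. Then the proof of corollary~\ref{cor:Descent} applies directly to each $X\in\Prj/S$, so $C^S(Y)(X)\to G_S^*C^S(Y)(X)$ is a quasi-isomorphism. For such a base, the Zariski sheafification can therefore be omitted from the definition of smooth motives.
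\end{rem}

\end{document}
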